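\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for the geophysical boundary layer problem]
{Short proofs of well-posedness and blowup for the geophysical boundary layer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of X.~Wang and
Y.-G.~Wang on the geophysical boundary layer problem. Local well-posedness for
tangentially analytic data is deduced from one linear estimate. Blowup is deduced
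from an exact identity for a first moment on a transversal plane, so that no
weight function has to be constructed. The identity also gives an explicit
threshold for the data and an explicit bound for the blowup time.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following problem in
$Q_T=\{0<t<T,\ x\in\R,\ y>0\}$:
\begin{equation}\label{OGP}
\begin{cases}
u_t+uu_x+vu_y-\int_y^{\infty}(u-U)\,dy'-u_{yy}=U_t+UU_x,\\[3pt]
u_x+v_y=0,\qquad u|_{t=0}=u_0,\\[3pt]
(u,v)|_{y=0}=(0,0),\qquad \lim_{y\to\infty}u=U(t,x).
\end{cases}
\end{equation}
It governs the velocity $(u,v)$ in the layer that a wind-driven ocean current
forms along a western coast. The outer flow $U$ is given, and the integral term
comes from the Coriolis force. See \cite{Ped,WW} for the model and \cite{DP} for a
steady version.

Without the integral term, \eqref{OGP} is the Prandtl equation. Its analytic
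solutions were constructed in \cite{SC,LCS} by Cauchy--Kowalewski arguments, and in
\cite{ZZ} by energy estimates with Chemin's solution-dependent radius of
analyticity \cite{Ch}. E and Engquist \cite{EE} obtained blowup by restricting
$u_x$ to $\{x=0\}$. Kukavica, Vicol and Wang \cite{KVW} treated nonzero outer flows
by means of a weighted average of this trace, and its blowup profile was described
in \cite{CGIM}.

For \eqref{OGP}, local well-posedness and blowup were proved by X.~Wang and
Y.-G.~Wang \cite{WW}, and we know of no other proof of either result. Their
well-posedness proof estimates the equation term by term, once for existence and
again for uniqueness, and quotes twelve pages of these estimates from work of Wang
and Zhu (see \cite{WZ}). Their blowup proof follows \cite{KVW}. It uses an
integrable weight, glued from three pieces and subject to nine conditions, and a
Hardy type inequality to absorb a term of the wrong sign.

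Our purpose is to prove both results more simply. For well-posedness we keep the
weights of \cite{ZZ,WW}, but put all the terms which lose an $x$-derivative into one
bilinear form. A convolution inequality then gives a single linear estimate, from
which the construction of approximate solutions, their bounds, their convergence
and uniqueness all follow. For blowup we use the weight $y$. The term of the wrong
sign in \cite{KVW,WW} is caused by the decreasing tail of the weight, and it becomes
nonnegative for the weight $y$. Integrability of the weight is not needed, because
the Coriolis term produces the second moment, which controls the region of large $y$.

As in \cite{WW}, the condition at infinity is removed by setting
\[
\phi(t,y)=\operatorname{Erf}\Big(\frac{y}{2\sqrt{1+t}}\Big),\qquad
u^s=U\phi,\qquad w=u-u^s .
\]
Write $\partial_y^{-1}=\int_0^y dy'$ and
\[
Q(p,z)=p_y\,\partial_y^{-1}z_x-p\,z_x,\qquad
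\cL_pz=Q(u^s+p,z)+Q(z,u^s)+\int_y^\infty z\,dy' .
\]
Since $\phi_t=\phi_{yy}$, the problem \eqref{OGP} takes the form
\begin{equation}\label{hom}
w_t-w_{yy}=\cL_ww+f,\qquad w|_{y=0}=\lim_{y\to\infty}w=0,\qquad w|_{t=0}=w_0,
\end{equation}
where $w_0=u_0-u^s|_{t=0}$ and
\[
f=(1-\phi)U_t+(1-\phi^2+\phi_y\,\partial_y^{-1}\phi)UU_x-U\int_y^\infty(1-\phi)\,dy' .
\]
Let $\jb{\cdot}=1+|\cdot|$, $D=-i\partial_x$, and
\[
\psi=\frac{1+y^2}{16(1+t)^\gamma},\quad \psi_0=\psi|_{t=0},\quad
\Phi(t,\xi)=(1-\lambda\theta(t))\jb{\xi},\quad w_\Phi=e^{\Phi(t,D)}w,
\]
where $\theta$ is attached to $w$ by
\begin{equation}\label{theta}
\dot\theta=1+\|\partial_yw_\Phi\|_{B^{1/2,0}_\psi},\qquad\theta(0)=0 .
\end{equation}
The function spaces are recalled in Definition \ref{def}.

\begin{theorem}\label{existence}
Let $T_0>0$, and suppose that
\[
e^{\jb D}w_0\in B^{1/2,0}_{\psi_0},\qquad
e^{\jb D}U\in\tilde L^\infty_{T_0}(B^{3/2}),\qquad
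e^{\jb D}U_t\in\tilde L^\infty_{T_0}(B^{1/2}).
\]
If $\lambda$ is large and $\gamma\ge96\lambda$, then for some $T^*\in(0,T_0]$ there
is exactly one solution of \eqref{hom} such that $\Phi>0$ on $[0,T^*]$ and
$w_\Phi\in\tilde L^\infty_{T^*}(B^{1/2,0}_\psi)$. The same is true if \eqref{theta}
is replaced by the equation \eqref{thetaWW} used in \cite{WW}.
\end{theorem}

In the second theorem $U$ is of class $C^2$. A solution is called \emph{smooth} on
$[0,\tau)$ if $u\in C^3(Q_\tau)$ and $u,u_x$ are continuous up to $t=0$ and $y=0$.

\begin{theorem}\label{blowup}
Let $0<T\le\infty$ and $K\ge0$. Suppose that, for $0\le t<T$ and $y\ge0$,
\begin{equation}\label{B1}
u_0(0,y)=U(t,0)=0,\qquad 0\le U_x(t,0)\le K,\qquad u_{0x}(0,y)\le U_x(0,0),
\end{equation}
and that
\begin{equation}\label{B2}
G_0:=\int_0^\infty y\,\big(U_x(0,0)-u_{0x}(0,y)\big)\,dy>M_0:=\Big(3K+\frac{9}{4T}\Big)^3 .
\end{equation}
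Put $t^*=\frac94(G_0^{1/3}-3K)^{-1}$, so that $t^*<T$. Let $u$ be a smooth solution
of \eqref{OGP} on $[0,t^*)$ such that, for some $\mu>0$,
\begin{equation}\label{B3}
\sup_{y\ge0}e^{\mu y}\big(|u-U|+|u_x-U_x|\big)\quad
\text{is locally bounded on }[0,t^*)\times\R .
\end{equation}
Then $u_x(t,0,y)$ is unbounded on $(0,t^*)\times\R_+$. Thus no such solution stays
bounded in $W^{1,\infty}$ up to the time $t^*$. If $U\equiv0$, one may take $K=0$ and
$T=\infty$, and then $M_0=0$.
\end{theorem}

\begin{remark}
(i) In \cite[Theorem 1.2]{WW} the size condition is
$\int_0^\infty\rho\,(U_x(0,0)-u_{0x}(0,y))\,dy>M$. Every weight allowed there lies in
$W^{2,\infty}$ and vanishes at $0$, so $\rho(y)\le\|\rho'\|_{L^\infty}\,y$. Hence
Theorem \ref{blowup} gives that result for each such $\rho$, with
$M=\|\rho'\|_{L^\infty}M_0$, and with $M=0$ when $U\equiv0$. The Gaussian decay of
$u-U$ assumed there is not needed.

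(ii) We read two hypotheses of \cite{WW} in the way its proof uses them. The
statement prints $U(0,0)=0$, but the proof takes $U(t,0)=0$ for all $t$ when it
restricts \eqref{OGP} to $\{x=0\}$; we claim nothing without this. Also, the decay in
$y$ is stated there without mention of uniformity, which is used to bound
$e^y(u_x-U_x)$ on $\{x=0\}$ and to differentiate the integral term. We have made it
explicit in \eqref{B3}.
\end{remark}

Theorem \ref{existence} is proved in Section 2 and Theorem \ref{blowup} in
Section 3. The two sections are independent.

\section{Local well-posedness}

For $k\ge0$, let $\Delta_k$ be the Fourier projection in $x$ onto
$I_k=\{2^k\le\jb\xi<2^{k+1}\}$, and let $S_n=\sum_{k\le n}\Delta_k$.

\begin{definition}\label{def}
For functions $V(x)$ and $z(x,y)$, set
\[
\|V\|_{B^s}=\sum_k2^{ks}\|\Delta_kV\|_{L^2(\R)},\qquad
\|z\|_{B^{s,0}_\psi}=\sum_k2^{ks}\|e^\psi\Delta_kz\|_{L^2(\R^2_+)} .
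\]
The norms of $\tilde L^p_T(B^s)$ and $\tilde L^p_T(B^{s,0}_\psi)$ are obtained by
taking the $L^p(0,T)$ norm of each term before summing.
\end{definition}

By Plancherel's theorem, the smooth dyadic blocks of \cite{WW} give equivalent
norms. We shall vary the radius of analyticity $r$ and the Gaussian rate $b$, so we
abbreviate
\[
|z|_k=2^{k/2}\big\|e^{b(1+y^2)}e^{r\jb D}\Delta_kz\big\|_{L^2(\R_+^2)},\qquad
\|z\|_{r,b}=\sum_k|z|_k ,
\]
and $|V|_k=2^{k/2}\|e^{r\jb D}\Delta_kV\|_{L^2(\R)}$. Throughout, $0\le r\le1$ and
$0<b_0\le b\le\frac1{16}$. The constants in $\lesssim$ depend only on $U$ and $b_0$.
We may assume $T_0\le1$.

\subsection{A priori estimates}

We begin with a form of the standard dyadic product estimate (cf.\ \cite{BCD}). Put
\[
\Gamma_{kjl}=2^{(k-j-l+\min\{j,k,l\})/2}
\]
if the two largest of $j,k,l$ differ by at most $1$, and $\Gamma_{kjl}=0$ otherwise.
This is symmetric in $j,l$, and
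\begin{equation}\label{Gamma}
\sum_k\Gamma_{kjl}\lesssim1,\qquad \Gamma_{kjl}\lesssim2^{(k-j)/2}\,2^{-|k-j|/2}.
\end{equation}
Indeed, let $\Gamma_{kjl}\ne0$. Then $k\le\max\{j,l\}+1$ and
$\Gamma_{kjl}\le2^{(k-\max\{j,l\})/2}$, which gives the first bound. The second
follows from $\min\{j,k,l\}\le l+1-|k-j|$. This is obvious if $|k-j|\le1$, and
otherwise holds because $l\ge\max\{j,k\}-1$.

\begin{lemma}\label{product}
For functions $z,p$ of $(x,y)$ and $V$ of $x$,
\begin{gather*}
|z\,\partial_y^{-1}p|_k\lesssim\sum_{j,l}\Gamma_{kjl}|z|_j|p|_l,\qquad
|Vz|_k\lesssim\sum_{j,l}\Gamma_{kjl}|z|_j|V|_l,\\
\Big|\int_y^\infty z\,dy'\Big|_k\lesssim|z|_k .
\end{gather*}
\end{lemma}

\begin{proof}
Let $Z_j(\xi)=\mathbf 1_{I_j}(\xi)\,e^{r\jb\xi}\|e^{b(1+y^2)}\hat z(\xi,\cdot)\|_{L^2_y}$,
and define $P_l$ from $p$ in the same way. We have
$|\partial_y^{-1}\hat p|\lesssim\|e^{b(1+y^2)}\hat p\|_{L^2_y}$ and
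$\jb\xi\le\jb\eta+\jb{\xi-\eta}$, so Minkowski's inequality gives
\[
|z\,\partial_y^{-1}p|_k\lesssim2^{k/2}\sum_{j,l}\|Z_j*P_l\|_{L^2(I_k)} .
\]
Each of $\jb\xi,\jb\eta,\jb{\xi-\eta}$ is at most the sum of the other two, so only
the terms with $\Gamma_{kjl}\neq0$ contribute. By H\"older's and Young's inequalities,
\[
\|Z_j*P_l\|_{L^2(I_k)}\le\min\{|I_j|,|I_k|,|I_l|\}^{1/2}\,\|Z_j\|_{L^2}\|P_l\|_{L^2}.
\]
Since $|I_k|=2^{k+1}$, this is the first estimate. The second is proved in the same
way. The third follows from Young's inequality in $y$, because
$e^{b(y^2-y'^2)}\le e^{-b_0(y'-y)^2}$ for $y'\ge y\ge0$.
\end{proof}

If $p|_{y=0}=0$, then $Q(p,z)=p_y\,\partial_y^{-1}z_x-z_x\,\partial_y^{-1}p_y$, and
therefore
\begin{equation}\label{Q}
|Q(p,z)|_k\lesssim\sum_{j,l}\Gamma_{kjl}|z_x|_j|p_y|_l,\qquad
\|Q(p,z)\|_{r,b}\lesssim\|p_y\|_{r,b}\|z_x\|_{r,b}.
\end{equation}
For $t\le1$, the function $\phi_y$ and the coefficients of $U_t$, $UU_x$, $U$ in $f$
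are $O(\jb ye^{-y^2/8})$. Hence Lemma \ref{product} and \eqref{Gamma} also give
\begin{equation}\label{data}
\|\partial_yu^s\|_{1,1/16}+\|f\|_{1,1/16}\lesssim1 .
\end{equation}

Now let $\lambda\ge1$, and let $r,b$ be absolutely continuous functions of time on
$I=[t_0,t_1]\subset[0,T_0]$, with
\begin{equation}\label{adm}
0\le r\le1,\qquad b_0\le b\le\tfrac1{16},\qquad\dot r\le-\lambda,\qquad\dot b\le-\lambda .
\end{equation}
The energy of $z$ on $I$ is $E(z)=\sum_ke_k(z)$, where
\[
e_k(z)^2=\sup_I|z|_k^2+\int_I\Big(|z_y|_k^2+2^k|\dot r|\,|z|_k^2+\lambda|\jb yz|_k^2\Big)dt .
\]

\begin{lemma}\label{heat}
Let $z$ be the solution of $z_t-z_{yy}=g_1+g_2+g_3$, $z|_{y=0}=0$, given by Duhamel's
formula. Under \eqref{adm},
\begin{equation}\label{heatest}
e_k(z)\lesssim|z(t_0)|_k+\int_I|g_1|_k\,dt
+\Big(\int_I\frac{|g_2|_k^2}{2^k|\dot r|}\,dt\Big)^{1/2}
+\Big(\int_I\frac{|\jb y^{-1}g_3|_k^2}{\lambda}\,dt\Big)^{1/2}.
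\end{equation}
\end{lemma}

\begin{proof}
By density we may take $\Delta_kz(t_0)$ and $\Delta_kg_i$ smooth and compactly
supported in $y>0$. Since $|I|\le1$, the function $\Delta_kz$ and its derivatives then
decay like $e^{-y^2/5}$, and we may integrate by parts against the weight. Using
$1+y^2\ge\frac12\jb y^2$ and $4b\le\frac14$, we get
\begin{multline*}
\frac12\frac d{dt}|z|_k^2+|z_y|_k^2+2^k|\dot r|\,|z|_k^2+\frac\lambda2|\jb yz|_k^2\\
\le\frac14|z_y|_k|\jb yz|_k+(|g_1|_k+|g_2|_k)|z|_k+|\jb y^{-1}g_3|_k|\jb yz|_k .
\end{multline*}
Absorb the first term on the right, integrate in time, and apply the
Cauchy--Schwarz inequality. This bounds $e_k(z)^2$ by a constant times the product
of $e_k(z)$ and the right side of \eqref{heatest}.
\end{proof}

The density argument also shows that each weighted block of $z$ is continuous in
time with values in $L^2$. Let $\cH g$ denote the solution with source $g$ and
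$z(t_0)=0$. By \eqref{Q} and \eqref{heatest}, if $z|_{y=0}=0$ then
\begin{equation}\label{bil}
E(\cH Q(z,p))\lesssim|I|^{1/2}E(z)\sup_I\|p_x\|_{r,b}.
\end{equation}
The linear estimate announced in the introduction is the following.

\begin{theorem}\label{apriori}
Let $\lambda$ be large, depending only on $U$ and $b_0$. There is a matrix
$A=(A_{kj})$, depending only on $U,b_0,\lambda$, with $A_{kj}\ge0$ and
$\sum_kA_{kj}\le\frac12$, which has the following property. If \eqref{adm} holds and
\begin{equation}\label{speed}
p|_{y=0}=0,\qquad|\dot r|\ge\lambda\big(1+\|p_y\|_{r,b}\big),
\end{equation}
then every $z$ with $E(z)<\infty$ satisfies
\[
e_k(\cH\cL_pz)\le\sum_jA_{kj}e_j(z),\qquad\text{and hence}\qquad
E(\cH\cL_pz)\le\tfrac12E(z).
\]
\end{theorem}

\begin{proof}
Write $\cL_pz=g_2+g_3$, where
\[
g_2=Q(u^s+p,z),\qquad g_3=U_x\big(z_y\,\partial_y^{-1}\phi-\phi z\big)+\int_y^\infty z\,dy' .
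\]
By \eqref{data} and \eqref{speed}, $\|\partial_y(u^s+p)\|_{r,b}\lesssim|\dot r|/\lambda$.
So \eqref{Q} and the second bound in \eqref{Gamma} give, for almost every time,
\[
\frac{|g_2|_k}{(2^k|\dot r|)^{1/2}}\lesssim
\frac1\lambda\sum_j2^{-|k-j|/2}\,(2^j|\dot r|)^{1/2}|z|_j .
\]
The sequence $m_l=2^{l/2}\|e^{\jb D}\Delta_lU_x\|_{L^\infty(0,T_0;L^2)}$ is summable by
hypothesis. Since $0\le\phi\le1$ and $0\le\partial_y^{-1}\phi\le y$,
Lemma \ref{product} gives
\[
|\jb y^{-1}g_3|_k\lesssim|z|_k+\sum_{j,l}\Gamma_{kjl}\,m_l\,(|z_y|_j+|z|_j).
\]
Take $L^2(I)$ norms in these two inequalities. By Lemma \ref{heat}, the estimate
holds with
\[
A_{kj}=C\lambda^{-1/2}\Big(2^{-|k-j|/2}+\sum_l\Gamma_{kjl}\,m_l\Big).
\]
Finally $\sum_kA_{kj}\lesssim\lambda^{-1/2}$ by the first bound in \eqref{Gamma}.
\end{proof}

Differences of solutions are covered by the same estimate, because
\begin{equation}\label{diff}
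\cL_pp-\cL_{\tilde p}\tilde p=\cL_p(p-\tilde p)+Q(p-\tilde p,\tilde p).
\end{equation}

\subsection{Existence of a solution}

Take $b_0=\frac1{48}$, $\lambda$ as in Theorem \ref{apriori}, and
$b(t)=\frac1{16}(1+t)^{-\gamma}$, so that $\psi=b(1+y^2)$. We work with
$t\le\min\{T_0,1/\gamma\}$, where $b\ge b_0$ and $-\dot b\ge\gamma/96\ge\lambda$. For
$n\ge1$ consider the Friedrichs approximation
\begin{equation}\label{approx}
\partial_tw_n-\partial_y^2w_n=S_n(\cL_{w_n}w_n+f),\qquad
w_n|_{y=0}=0,\qquad w_n|_{t=0}=S_nw_0 .
\end{equation}
On an interval $I$, with data at its left endpoint, this reads
\[
w_n=z_*+S_n\cH\cL_0w_n+S_n\cH Q(w_n,w_n),
\]
where $z_*$ is the heat flow of the data with source $S_nf$. Equip the functions
$z=S_nz$ vanishing at $y=0$ with the norm $E$ for $r=1-\lambda t$. The linear term
has norm at most $\frac12$ by Theorem \ref{apriori}, and the bilinear term has norm
$\lesssim2^n|I|^{1/2}$ by \eqref{bil}. So the right side is a contraction of the ball
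$\{E\le4E(z_*)\}$ when $2^n|I|^{1/2}E(z_*)$ is small. Thus $w_n$ exists, and can be
continued as long as $\|e^\psi w_n\|_{L^2}$ stays bounded.

\smallskip
\emph{Uniform bounds.} Define $r_n=1-\lambda\theta_n$ by
\[
\dot\theta_n=1+\|\partial_yw_n\|_{r_n,b},\qquad\theta_n(0)=0 .
\]
Since $w_n=S_nw_n$, the right side is Lipschitz in $\theta_n\ge0$ with a constant
locally integrable in time, so $\theta_n$ exists as long as $w_n$ does. While
$r_n\ge\frac34$, Lemma \ref{heat} and Theorem \ref{apriori}, with $r=r_n$ and $p=w_n$,
give
\[
e_k(w_n)\le d_k+\sum_jA_{kj}e_j(w_n),\qquad d_k=C\Big(|w_0|_k+\int_0^{T_0}|f|_k\,dt\Big).
\]
Here $d_k$ is computed with $(r,b)=(1,\frac1{16})$, and $d\in\ell^1$ by \eqref{data}.
The matrix $A$ is nonnegative and has norm at most $\frac12$ on $\ell^1$, so iteration
yields
\begin{equation}\label{env}
e_k(w_n)\le e_k^*,\qquad e^*:=\sum_{i\ge0}A^id,\qquad R:=\sum_ke_k^*<\infty .
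\end{equation}
The sequence $e^*$ does not depend on $n$; it plays the role of a frequency envelope
\cite{Tao}. In particular $\|\dot\theta_n-1\|_{L^2}\le R$. Choose $T^*$ with
$\lambda(T^*+R\sqrt{T^*})<\frac14$. By continuation, every $w_n$ exists on $[0,T^*]$
and satisfies $r_n>\frac34$ and \eqref{env} there.

\smallskip
\emph{Convergence.} For $m>n$, \eqref{diff} shows that $z=w_m-w_n$ satisfies
\[
z=(1-S_n)w_m+S_n\cH\big(\cL_{w_m}z+Q(z,w_n)\big).
\]
Use the radius $r=r_m-\frac12\in[\frac14,\frac12]$. Then \eqref{speed} holds for
$p=w_m$, and $E(z)<\infty$ because $z=S_mz$. Also
$\|\partial_xw_n\|_{r,b}\lesssim\|w_n\|_{3/4,b}\le R$. By Theorem \ref{apriori},
\eqref{bil} and \eqref{env},
\[
E(z)\le\sum_{k>n}e_k^*+\Big(\frac12+CR\sqrt{T^*}\Big)E(z).
\]
Reduce $T^*$ so that $CR\sqrt{T^*}\le\frac14$. Then, for the norm
$\|\cdot\|_{1/4,b}$, the sequence $w_n$ converges uniformly in time to some $w$, and
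$\partial_yw_n\to\partial_yw$ in $L^2$ in time. By Lemma \ref{product} and \eqref{Q},
$\cL_{w_n}w_n\to\cL_ww$ in $L^1(0,T^*;L^2)$, so $w$ solves \eqref{hom}.

The $\theta_n$ are equicontinuous, so along a subsequence they converge uniformly
to some $\theta$. Measure $w_n$ with the radius $r_n$, and $w$ with $1-\lambda\theta$.
For each fixed $k$, we then have $|w_n|_k\to|w|_k$ uniformly and
$|\partial_yw_n|_k\to|\partial_yw|_k$ in $L^2(0,T^*)$. By \eqref{env} and dominated
convergence, these limits may be summed in $k$. Hence $\theta$ solves \eqref{theta},
$1-\lambda\theta\ge\frac34$, and
\begin{equation}\label{reg}
w_\Phi\in\tilde L^\infty_{T^*}(B^{1/2,0}_\psi)\cap\tilde L^2_{T^*}(B^{1,0}_\psi),\qquad
\partial_yw_\Phi\in\tilde L^2_{T^*}(B^{1/2,0}_\psi).
\end{equation}

\smallskip
\emph{The radius used in \cite{WW}.} There $\Phi=(1-\lambda\vartheta)\jb\xi$, where
$\vartheta(0)=0$ and
\begin{equation}\label{thetaWW}
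\begin{split}
\dot\vartheta=F(t,\vartheta):={}&\jb t^\gamma
+\jb t^{\gamma/4}\big(\|\partial_yw_\Phi\|_{B^{1/2,0}_\psi}+\|U_\Phi\|_{B^{1/2}}\big)
+\jb t^{\gamma/2}\|w_\Phi\|^2_{B^{1,0}_\psi}\\
&+\|w_\Phi\|^2_{B^{1/2,0}_\psi}
+\jb t^{1/2}\big(\|U_\Phi\|^2_{B^{1/2}}+\|U_\Phi\|^2_{B^1}\big).
\end{split}
\end{equation}
By \eqref{reg}, $F(t,\theta(t))$ is integrable, and for almost every $t$ the function
$F(t,\cdot)$ is continuous and nonincreasing on $[\theta(t),\infty)$. Carath\'eodory's
existence theorem therefore gives a solution of
$\dot\vartheta=F(t,\max\{\vartheta,\theta\})$, $\vartheta(0)=0$. On the set
$\{\vartheta<\theta\}$ we have $\dot\vartheta=F(t,\theta)\ge\dot\theta$, so this set is
empty. Thus $\vartheta$ solves \eqref{thetaWW}, and \eqref{reg} persists for the new,
smaller $\Phi$, which is positive after reducing $T^*$. (If $F$ is defined with smooth
blocks, multiply $\lambda$ in this step by a fixed constant.) This proves the
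existence part of Theorem \ref{existence}.

\subsection{Uniqueness of the solution}

With either equation for the radius, a solution as in Theorem \ref{existence}
satisfies
\begin{equation}\label{class}
\sup_{[0,T^*]}\|w\|_{\delta,\delta}+\int_0^{T^*}\|w_y\|_{\delta,\delta}\,dt<\infty
\quad\text{for some }\delta\in(0,\tfrac1{16}].
\end{equation}
We prove uniqueness in this larger class. Halving $\delta$ absorbs one
$x$-derivative and one factor $y$. So Lemma \ref{product} and \eqref{Q} show that
$\|\cL_ww\|_{\delta/2,\delta/2}$ is integrable in time. In particular $w$ is given by
Duhamel's formula.

Let $w^1,w^2$ be two solutions satisfying \eqref{class} which agree on $[0,t_0]$,
where $0\le t_0<T^*$. Take $\lambda$ from Theorem \ref{apriori} for $b_0=\delta/4$, and
put
\[
b(t)=\frac\delta2-\lambda(t-t_0),\qquad
r(t)=\frac\delta2-\lambda\int_{t_0}^t\big(1+\|\partial_yw^1\|_{\delta,\delta}\big)dt' .
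\]
On a short interval $I=[t_0,t_1]$, both \eqref{adm} and \eqref{speed} hold with
$p=w^1$. The difference $z=w^1-w^2=\cH(\cL_{w^1}w^1-\cL_{w^2}w^2)$ has finite energy,
by Lemma \ref{heat} with $g_2=g_3=0$. By \eqref{diff}, Theorem \ref{apriori} and
\eqref{bil},
\[
E(z)\le\Big(\frac12+C|I|^{1/2}\sup_I\|w^2\|_{\delta,\delta}\Big)E(z),
\]
so $z=0$ on $I$ if $I$ is short enough. Both solutions are continuous in time with
values in $L^2$, and hence they agree on $[0,T^*]$. This completes the proof of
Theorem \ref{existence}. \qed

\section{Blowup of the solution}

Let $u$ be as in Theorem \ref{blowup}. As in \cite{EE,KVW,WW}, we work on the plane
$\{x=0\}$, where all functions of this section are evaluated. Put
$H=(0,t^*)\times\R_+$ and
\[
\kappa(t)=U_x(t,0),\qquad q=\kappa-u_x,\qquad\text{so that}\qquad
v=\partial_y^{-1}q-\kappa y .
\]
Suppose, for a contradiction, that
\begin{equation}\label{suppose}
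N:=K+\sup_H|u_x|<\infty .
\end{equation}
Then $|v|\le Ny$. For a function $c$ on $H$ with $|c|\le N$, set
\[
\cP_cz=z_t+vz_y-z_{yy}+cz-\int_y^\infty z\,dy' .
\]
One comparison principle for this operator will show that $u$ vanishes on the plane,
that $q\ge0$, and that $q$ decays uniformly up to the time $t^*$. It is the usual
first contact argument (cf.\ \cite[Lemma 3.2]{WW}), applied with the barrier
\[
h=e^{\Lambda t-a(t)y},\qquad a(t)=\frac\mu2e^{-Nt},\qquad
\Lambda=1+N+\frac{\mu^2}4+\frac1{a(t^*)} .
\]

\begin{lemma}\label{comparison}
Let $z\in C^2(H)$ be continuous up to $\Sigma=\{t=0\}\cup\{y=0\}$. Assume that
$\cP_cz=0$, and that $e^{\mu y}z$ is bounded on $\{t\le\tau\}$ for each $\tau<t^*$. If
$B>0$ and $z+Bh>0$ on $\Sigma$, then $z+Bh>0$ in $H$. In particular, $z\ge0$ on
$\Sigma$ implies $z\ge0$ in $H$.
\end{lemma}

\begin{proof}
The function $Z=z+Bh$ satisfies
\[
\cP_cZ=Bh\big(\Lambda+a(Ny-v)-a^2+c-a^{-1}\big)>0 .
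\]
Since $a\le\mu/2$, we have $Z>0$ for large $y$, uniformly in $t\le\tau<t^*$. So if $Z$
is not positive, it has a zero in $H$ with least $t$. At that time $Z\ge0$ for all $y$,
and at the zero $Z_t\le0$, $Z_y=0$, $Z_{yy}\ge0$. This gives $\cP_cZ\le0$, a
contradiction. The last assertion follows by letting $B\to0$.
\end{proof}

Since $U(t,0)=0$, the equation \eqref{OGP} on the plane reads $\cP_{u_x}u=0$, and $u=0$
on $\Sigma$. Lemma \ref{comparison}, applied to $\pm u$, shows that $u=u_y=0$ in $H$.
Now differentiate \eqref{OGP} in $x$ at $x=0$, using \eqref{B3} for the integral term.
We obtain
\begin{equation}\label{q}
q_t+vq_y-q_{yy}=q^2-2\kappa q+\int_y^\infty q\,dy',\qquad q|_{y=0}=\kappa ,
\end{equation}
that is, $\cP_{\kappa+u_x}q=0$. By \eqref{B1} and \eqref{B3}, we have $0\le q<Bh$ on
$\Sigma$ for some $B$. Lemma \ref{comparison}, applied to $\pm q$, gives
\begin{equation}\label{qbound}
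0\le q\le Be^{\Lambda t^*}e^{-a(t^*)y}\quad\text{in }H .
\end{equation}
In particular the first moment
\[
G(t)=\int_0^\infty y\,q(t,y)\,dy,\qquad G(0)=G_0,
\]
is continuous and bounded on $[0,t^*)$. In the spirit of Kaplan's method \cite{Kap},
we show that it obeys a superlinear differential inequality.

\begin{lemma}\label{moment}
For $0<t<t^*$,
\begin{equation}\label{identity}
G'+4\kappa G=\kappa+\frac12\Big(\int_0^\infty q\,dy\Big)^2
+\int_0^\infty y\Big(2q^2+\frac y2\,q\Big)dy\ \ge\ \frac43\,G^{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
The identity comes from multiplying \eqref{q} by $y$ and integrating. To avoid any
assumption on $q_y$ at the two ends, we use $\zeta=(y-\ve)\chi(\ve y)$ on
$(\ve,\infty)$, where $0<\ve<1$ and $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. As
$v_y=q-\kappa$, integration by parts gives
\[
\frac d{dt}\int_\ve^\infty\zeta q\,dy=q(t,\ve)+\int_\ve^\infty\Big[(\zeta''+v\zeta')q
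+\zeta\Big(2q^2-3\kappa q+\int_y^\infty q\,dy'\Big)\Big]dy .
\]
Here $|\zeta|\le Cy$, $|\zeta'|\le C$ and $|\zeta''|\le C\ve$. Integrate in time and let
$\ve\to0$, which \eqref{qbound} permits. The identity follows, because
\[
\int_0^\infty vq\,dy=\frac12\Big(\int_0^\infty q\,dy\Big)^2-\kappa G,\qquad
\int_0^\infty y\int_y^\infty q\,dy'\,dy=\frac12\int_0^\infty y^2q\,dy .
\]

The lower bound is an inequality of Carlson's type \cite{Car}. Since $q\ge0$, we have
$sq\le2q^2+\frac18s_+^2$ for every real $s$. Taking $s=\sigma-y/2$ with $\sigma\ge0$, we
find
\[
\int_0^\infty y\Big(2q^2+\frac y2\,q\Big)dy\ge
\sigma G-\frac18\int_0^{2\sigma}y\Big(\sigma-\frac y2\Big)^2dy=\sigma G-\frac{\sigma^4}{24}.
\]
Choose $\sigma=2G^{1/3}$, and recall that $\kappa\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
By \eqref{identity}, $G'\ge\frac43G\,(G^{1/3}-3K)$. Since $G_0^{1/3}>3K$, the function
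$G$ is increasing, and so
\[
\big(G^{-1/3}\big)'\le-\frac49\big(1-3KG_0^{-1/3}\big)=-\frac{G_0^{-1/3}}{t^*}.
\]
Therefore $G(t)\ge G_0(1-t/t^*)^{-3}$ on $[0,t^*)$. This contradicts the boundedness
of $G$, so \eqref{suppose} is false.
\end{proof}

\end{document}
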